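\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem*{question}{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Xb}{\mathbb{X}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Nc}{\mathcal{N}}
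\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\wh}[1]{\widehat{#1}}

\begin{document}

\title{Convex domains with prescribed automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every closed subgroup of a product of isometry groups of real hyperbolic spaces is the full automorphism group of a bounded convex domain. In particular, there is a bounded convex domain in $\Cb^4$ whose automorphism group is infinite cyclic, and every Kleinian group is the automorphism group of a bounded convex domain. So the automorphism group of a bounded convex domain can be non-compact without containing a one-parameter subgroup.

We also show that every closed subgroup of $\GL_N(\Rb)$ is the full automorphism group of a convex domain which contains no complex affine line.
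\end{abstract}

\maketitle

\section{Introduction}

Several well known theorems say that a convex domain with many automorphisms must have a continuous family of them. They hold under a cocompactness assumption or under a regularity assumption on the boundary, and they leave the following open:

\begin{question}
Let $\Omega \subset \Cb^n$ be a bounded convex domain with non-compact automorphism group. Must $\Aut(\Omega)$ contain a one-parameter subgroup? More generally, which Lie groups are automorphism groups of convex domains?
\end{question}

We answer the first question in the negative, by realizing two large classes of groups (Theorems~\ref{thm:bounded} and~\ref{thm:linear}).

\subsection{Bounded convex domains}

Frankel~\cite{F1989a} proved that a bounded convex domain which covers a compact manifold is biholomorphic to a bounded symmetric domain. A main step in his proof is to show, by rescaling, that the automorphism group is not discrete. Kim replaced cocompactness by a mild condition at a single boundary point:

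\begin{theorem}[Kim~\cite{K2004}]
Let $\Omega$ be a bounded convex domain. If an orbit of $\Aut(\Omega)$ accumulates at a boundary point where a sphere touches $\partial \Omega$ from the inside, then $\Aut(\Omega)$ contains a non-compact one-parameter subgroup.
\end{theorem}

More regularity gives more structure. If $\partial\Omega$ is $C^{1,\epsilon}$ and the orbits accumulate on at least two closed complex faces, then Zimmer~\cite{Z2021} proved that $\Aut(\Omega)$ has finitely many components.

For general bounded convex domains both conclusions fail.

\begin{theorem}\label{thm:bounded}(see Section~\ref{sec:proofs})
Let $H$ be a closed subgroup of $\Isom(\Hb^{m_1}) \times \dots \times \Isom(\Hb^{m_s})$, where $\Hb^m$ is real hyperbolic $m$-space and $m_i \geq 1$. Then there is a bounded convex domain $\Omega \subset \Cb^n$, with $n = \sum_i (m_i+1)^2$, such that $\Aut(\Omega)$ is isomorphic to $H$ as a Lie group.
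\end{theorem}

\begin{corollary}
Each of the following is the full automorphism group of a bounded convex domain:
\begin{enumerate}
\item the group $\Zb$, and here the domain can be taken in $\Cb^4$,
\item the fundamental group of any complete hyperbolic manifold, in particular any countable free group and any closed hyperbolic surface group,
\item any subgroup of $\PSL_2(\mathcal{O})$, where $\mathcal{O}$ is the ring of integers of a number field.
\end{enumerate}
\end{corollary}

For (3), recall that $\PSL_2(\mathcal{O})$ is discrete in a product of copies of $\PSL_2(\Rb)$ and $\PSL_2(\Cb)$.

\subsection{The realization problem}

Bedford and Dadok~\cite{BD1987} and Saerens and Zame~\cite{SZ1987} showed that every compact Lie group is the automorphism group of a strongly pseudoconvex domain. Tumanov and Shabat~\cite{TS1990} realized connected linear groups on bounded domains. Winkelmann~\cite{W2004} and Kan~\cite{Kan2007} realized all connected Lie groups on complete hyperbolic Stein manifolds. These results do not assert convexity. If unbounded domains are allowed, then we can obtain convexity for every closed linear group:

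\begin{theorem}\label{thm:linear}(see Section~\ref{sec:proofs})
Let $H$ be a closed subgroup of $\GL_N(\Rb)$. Then there is a convex domain $\Omega$ containing no complex affine line such that $\Aut(\Omega)$ is isomorphic to $H$ as a Lie group.
\end{theorem}

\begin{remark}
We do not obtain a complete answer to the second question. We do not know whether the domain in Theorem~\ref{thm:linear} can always be chosen bounded and convex, or whether the automorphism group of a convex domain without complex lines is always linear.
\end{remark}

\subsection{Outline of proof}

Both theorems come from one construction, Theorem~\ref{thm:general}. We start with a product $\Omega_0$ of convex domains on which a group $G \supset H$ acts, and we round off a corner of $\Omega_0$ along one $H$-orbit. This creates a strongly convex piece $\Sigma$ of the boundary. There are three things to check.

First, the new domain $\Omega$ must be convex. In the bounded case $G$ does not act affinely, so infinitely many distorted copies of one perturbation have to be convex simultaneously. Section~\ref{sec:models} gives domains for which this is an open condition.

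Second, every automorphism of $\Omega$ must extend to part of $\Sigma$ and map it into $\Sigma$. The boundary of $\Omega$ is not smooth and $H$ need not be compact, so the classical extension theorems do not apply directly. We instead recognize $\Sigma$ from the inside: a rescaled limit of $\Omega$ can be the ball only if the base points approach $\Sigma$. This uses Frankel's compactness theorem~\cite{F1989b} and the fact that a limit with an affine disk in its boundary is not the ball. Zimmer~\cite{Z2019} used the same two facts to recognize strongly pseudoconvex convex domains.

Third, $\Sigma$ must have no local CR symmetries other than $H$. This is a count of jets, of the kind used by Burns, Shnider and Wells~\cite{BSW1978} and by Saerens and Zame~\cite{SZ1987}.

\subsection{Notations}

\begin{enumerate}
\item For $z,w \in \Cb^m$, $z \cdot w = \sum z_i w_i$ is the bilinear product and $\abs{z}$ is the Euclidean norm.
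\item $k_\Omega$ and $K_\Omega$ are the Kobayashi metric and distance of $\Omega$.
\item $\delta_\Omega(x)$ is the Euclidean distance from $x$ to $\partial \Omega$, and $\delta_\Omega(x;v)$ is the distance from $x$ to $\partial \Omega$ inside the line $x+\Cb v$.
\item Hessian always means real Hessian. The letters $c, C$ denote positive constants which may change from line to line.
\end{enumerate}

\section{Convex domains and their limits}\label{sec:prelim}

Let $\Xb_{n,0}$ be the set of pairs $(\Omega,x)$, where $\Omega \subset \Cb^n$ is a convex domain containing no complex affine line and $x \in \Omega$. A sequence of pairs converges if the domains converge in the local Hausdorff topology and the points converge. We need three results about this space.

\begin{theorem}[Frankel~\cite{F1989b}, see also {\cite[Section 2]{Z2019}}]\label{thm:frankel}
For any sequence $(\Omega_j,x_j)$ in $\Xb_{n,0}$ there are complex affine isomorphisms $A_j$ with $A_j x_j=0$ such that a subsequence of $(A_j\Omega_j,0)$ converges in $\Xb_{n,0}$.
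\end{theorem}

\begin{theorem}[Pinchuk~\cite{P1991}]\label{thm:pinchuk}
Suppose $\Omega$ is convex, $\partial \Omega$ is smooth and strongly convex near $q$, and $x_j \in \Omega$ converges to $q$. Then there are affine isomorphisms $A_j$ such that a subsequence of $A_j(\Omega,x_j)$ converges in $\Xb_{n,0}$ to a pair whose domain is biholomorphic to the ball.
\end{theorem}

\begin{theorem}[Zimmer {\cite[Theorem 3.1]{Z2016}}]\label{thm:disk}
If $(\Omega,x) \in \Xb_{n,0}$ and $\partial\Omega$ contains a complex affine disk, then $K_\Omega$ is not Gromov hyperbolic. In particular, $\Omega$ is not biholomorphic to the ball.
\end{theorem}

The next lemma is standard.

\begin{lemma}\label{lem:limits}
Suppose $(\Omega_j,x_j) \to (\Omega,x)$ and $(\Omega_j',x_j') \to (\Omega',x')$ in $\Xb_{n,0}$, and there are biholomorphisms $\varphi_j : \Omega_j \to \Omega_j'$ with $\varphi_j(x_j)=x_j'$. Then $\Omega$ and $\Omega'$ are biholomorphic.
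\end{lemma}

\begin{proof}
The Kobayashi distances converge locally uniformly~\cite[Theorem 4.1]{Z2016}. They are length metrics and the limit distances are proper. So for large $j$ the ball of a given radius about $x_j'$ lies in a fixed compact subset of $\Omega'$, and likewise for $x_j$. Hence $\varphi_j$ and $\varphi_j^{-1}$ subconverge to mutually inverse holomorphic maps.
\end{proof}

We also use three elementary estimates on a convex domain $\Omega$. First, by~\cite{G1990},
\begin{align}\label{eq:graham}
\frac{\abs{v}}{2\delta_\Omega(x;v)} \leq k_\Omega(x;v) \leq \frac{\abs{v}}{\delta_\Omega(x;v)}.
\end{align}
Second, if $T$ is a real hyperplane disjoint from $\Omega$, then projecting to a half plane gives
\begin{align}\label{eq:lower}
K_\Omega(x,x') \geq \frac{1}{2} \log \frac{\dist(x',T)}{\dist(x,T)}.
\end{align}
Third, fix $x_0 \in \Omega$ and let $x$ range over a bounded subset of $\Omega$ with $\delta_\Omega(x) \leq 1$. The function $\delta_\Omega$ is concave, so integrating~\eqref{eq:graham} along a segment gives
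\begin{align}\label{eq:upper}
K_\Omega(x_0,x) \leq C + C\log \frac{1}{\delta_\Omega(x)}.
\end{align}

\section{Two models}\label{sec:models}

Write points of $\Cb^d$ as $(z,y)$ with $y \in \Cb$, and let $S_t(z,y) = (z,ty)$.

\begin{definition}\label{defn:model}
A \emph{model} consists of a convex domain $D \subset \Cb^d$ containing no complex affine line, open sets $D \subset O' \subset O$, a Lie group $G$ acting properly on $O$ by biholomorphisms and preserving $O'$, a smooth $G$-invariant function $\rho : O' \to \Rb$, and a point $p \in O' \cap \Rb^d$, such that:
\begin{enumerate}
\item $D = \{\rho<0\}$, $\rho(p)=0$, and $\overline{D} \cap O = G \cdot L$ for some compact set $L \subset O$.
\item $G$ preserves $O \cap \Rb^d$. For $0 \leq t \leq 1$ the map $S_t$ preserves $O$ and $D$ and commutes with $G$. Moreover $\frac{d}{dt}\big|_{t=1} \rho(S_tp)>0$.
\item There is a compact family $\Tc$ of holomorphic charts on a fixed neighborhood of $p$ such that:
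\begin{enumerate}
\item on this neighborhood every $g \in G$ has the form $\alpha \circ T$, with $T \in \Tc$ and $\alpha$ an affine isomorphism,
\item for every $T \in \Tc$, the Hessian of $\rho \circ T^{-1}$ at $T(p)$ is positive definite on the kernel of the differential of $\rho \circ T^{-1}$.
\end{enumerate}
\end{enumerate}
\end{definition}

Condition (3) says that $\partial D$ is strongly convex along the orbit of $p$, uniformly from the point of view of $G$. Note that $p$ can be replaced by any other point of its orbit.

\subsection{The bounded model}

Identify $\Isom(\Hb^m)$ with the group $G$ of real matrices which preserve the form $x_0^2 - x_1^2 - \dots - x_m^2$ and each sheet of its hyperboloid. For $g \in G$ and $z \in \Cb^m$ with $\abs{z}<1$, write $g(1,z) = j(g,z)\,(1,gz)$. Then $G$ acts on
\begin{align*}
O = O' = \{ (z,y) \in \Cb^m \times \Cb : \abs{z}<1\} \quad \text{ by } \quad g(z,y) = \left(gz, \frac{y}{j(g,z)}\right).
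\end{align*}
This action is proper, since the action on the unit ball is. Define
\begin{align*}
\rho(z,y) = \frac{\abs{1-z\cdot z} + \abs{y}^2}{1-\abs{z}^2} - 3, \qquad D = \{\rho<0\}, \qquad p = (0,\sqrt{2}).
\end{align*}

\begin{proposition}\label{prop:bounded_model}
These data form a model, and $D$ is bounded.
\end{proposition}

\begin{proof}
The function $\rho$ is smooth on $O$. It is invariant because $g$ divides each of $\abs{1-z\cdot z}$, $\abs{y}^2$ and $1-\abs{z}^2$ by $\abs{j(g,z)}^2$. The domain $D$ is defined in $\Cb^{m+1}$ by
\begin{align*}
\max_{\theta \in \Rb} \Big( \Real\big(e^{i\theta}(1-z\cdot z)\big) + 3\abs{z}^2+\abs{y}^2 \Big) < 3,
\end{align*}
and each function inside the maximum is a convex quadratic polynomial. So $D$ is bounded and convex. Condition (2) is clear.

To check (1), let $(z,y) \in \overline{D} \cap O$ and let $B$ be the complex bilinear extension of the Lorentz form. Multiply $(1,z)$ by a unit complex number to obtain a vector $\xi + i\eta$ with
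\begin{align*}
B(\xi+i\eta,\xi+i\eta) = \abs{1-z\cdot z}.
\end{align*}
Then $B(\xi,\eta)=0$ and $2B(\xi,\xi) = \abs{1-z\cdot z} + 1-\abs{z}^2>0$. Moving $\xi$ to the first coordinate axis by an element of $G$ makes $z$ purely imaginary. Then $\rho \leq 0$ gives $1+\abs{z}^2 \leq 3(1-\abs{z}^2)$, so $\abs{z}^2 \leq 1/2$ and $\abs{y}^2 \leq 3$. This proves (1).

To check (3), let $\Tc$ consist of the maps
\begin{align*}
T_a(z,y) = \frac{(z,y)}{1+a\cdot z}, \qquad a \in \Rb^m, \ \abs{a} \leq 1.
\end{align*}
For $g \in G$ we have $j(g,z) = j(g,0)(1+a\cdot z)$ with $a$ real and $\abs{a}<1$. So $g \circ T_a^{-1}$ is a projective map preserving the hyperplane at infinity, and (a) follows. Next, $T_a(p)=p$, and near $p$ the function $\rho \circ T_a^{-1}$ is a positive smooth multiple of
\begin{align*}
\abs{(1-a\cdot z)^2 - z\cdot z} + \abs{y}^2 - 3\abs{1-a\cdot z}^2+3\abs{z}^2.
\end{align*}
The first term is $\abs{1-a \cdot z}^2 - \Real(z\cdot z) + O(\abs{z}^3)$. Put $z = u+iv$ and $y=\sqrt{2}+\zeta$. The linear part of the whole expression is $4\,a\cdot u + 2\sqrt{2}\Real \zeta$, and the quadratic part is
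\begin{align*}
2\big(\abs{u}^2-(a\cdot u)^2\big) + \big(4\abs{v}^2-2(a\cdot v)^2\big) + \abs{\zeta}^2.
\end{align*}
This is non-negative. If it vanishes at a non-zero vector, then $v=0$, $\zeta=0$, $\abs{a}=1$, and $u$ is a non-zero multiple of $a$. The linear part does not vanish at such a vector, which proves (b).
\end{proof}

\subsection{The linear model}

Write complex symmetric $N \times N$ matrices as $Z=A+iB$ with $A,B$ real. For $A$ positive definite let $\omega(A) = (\det A)^{1/(2N)}$. Let
\begin{align*}
O = \{ (Z,y) : A>0\}, \qquad O' = \{(Z,y) : A+B>0, \ A-B>0\},
\end{align*}
and let $G=\GL_N(\Rb)$ act by $g(Z,y) = (gZg^t, \abs{\det g}^{1/(2N)}y)$. Define
\begin{align*}
\rho(Z,y) = \frac{\abs{y}^2-\omega(A+B)-\omega(A-B)}{\omega(A)}, \qquad D=\{\rho<0\}, \qquad p=(I,\sqrt{2}).
\end{align*}

\begin{proposition}\label{prop:linear_model}
These data form a model.
\end{proposition}

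\begin{proof}
The action is proper and $\rho$ is invariant. With $\theta = 1/(2N)$, the Hessian of $\omega$ at $I$ is $X \mapsto \theta^2(\tr X)^2-\theta \tr X^2$, which is negative definite. By equivariance the Hessian of $\omega$ is negative definite everywhere. So the numerator of $\rho$ has positive definite Hessian on the convex set $O'$. Hence $D$ is convex, and (3) holds with $\Tc=\{\mathrm{id}\}$ because $G$ acts linearly. Along a real line contained in $D$ the matrices $A \pm B$ would be constant and then $y$ would be bounded, so $D$ contains no line. Condition (1) follows by normalizing $A=I$, and (2) is clear.
\end{proof}

\subsection{The general theorem}

\begin{theorem}\label{thm:general}
Consider $k \geq 2$ models $D_1,\dots,D_k$ with groups $G_i$ and base points $p_i$. Let
\begin{align*}
\Omega_0 = D_1 \times \dots \times D_k \subset \Cb^n, \qquad G = G_1 \times \dots \times G_k, \qquad p=(p_1,\dots,p_k).
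\end{align*}
Let $H \subset G$ be a closed subgroup such that the stabilizer of $p$ in $H$ is trivial and $n > \dim H+1$. Then there is an $H$-invariant convex domain $\Omega \subset \Omega_0$ such that restriction to $\Omega$ gives an isomorphism $H \to \Aut(\Omega)$.
\end{theorem}

We keep this notation from now on. We write $O$, $O'$, $L$, $\Tc$ and $S_t$ for the products of the corresponding objects in the $k$ models.

\section{Rounding off a corner}\label{sec:deform}

By condition (3) and the compactness of $\Tc$, we can fix $\kappa>0$ so large that
\begin{align*}
r(x_1,\dots,x_k) = \sum_{i=1}^k \left(e^{\kappa \rho_i(x_i)}-1\right)
\end{align*}
has positive definite Hessian at $p$ in every chart $T \in \Tc$. The function $r$ is $G$-invariant on $O'$, it is negative on $\Omega_0$, and $r(p)=0$.

The orbit $H\cdot p$ lies in $\Rb^n$. So we can choose a compact neighborhood $\Nc = \Nc_1 \times \dots \times \Nc_k \subset O'$ of $p$ on which:
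\begin{enumerate}
\item[(a)] $r$ has positive definite Hessian in every chart $T \in \Tc$,
\item[(b)] $\frac{d}{dt}\big|_{t=1} r(S_t x)>0$, and the last coordinate $y$ of each factor is non-zero,
\item[(c)] the $H$-orbits are totally real.
\end{enumerate}

By the slice theorem~\cite{Pal1961}, a neighborhood of $H \cdot p$ is $H$-equivariantly diffeomorphic to $H \times Q \times (-\eta,\eta)$, where $Q$ is an open ball about $0$ in $\Rb^\nu$ and
\begin{align*}
\nu = 2n-1-\dim H > n.
\end{align*}
Since $r$ is invariant and $dr_p \neq 0$, we can take $r$ as the last coordinate. We write the coordinates as $(h,u,r)$, and arrange that $p=(1,0,0)$ and that the slice $\{h=1\}$ lies in the interior of $\Nc$.

Fix a closed ball $Q' \subset Q$ about $0$, and a smooth function $\chi$ with compact support in $(-\eta,\eta)$ which equals $1$ on $[-\eta/2,\eta/2]$. Let $E = \{1\} \times Q' \times \supp \chi$. Given a smooth function $F$ supported in $Q'$, define
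\begin{align*}
R = r + \chi(r)F(u).
\end{align*}
We extend the second term by zero, so that $R$ is a smooth $H$-invariant function on $O'$ which equals $r$ outside $H \cdot E$. Let $\Uc$ be the set of $F$ such that $F(0)>0$, $\abs{F}<\eta/2$, and at every point of $E$
\begin{enumerate}
\item[(a$'$)] $R$ has positive definite Hessian in every chart $T \in \Tc$,
\item[(b$'$)] $\frac{d}{dt}\big|_{t=1} R(S_t x)>0$.
\end{enumerate}
This is a non-empty open subset of the Fr\'echet space of smooth functions supported in $Q'$. For $F \in \Uc$ define
\begin{align*}
\Omega = \{ x \in \Omega_0 : R(x)<0\}, \qquad \Sigma = \{ x \in \Omega_0 : R(x)=0\}.
\end{align*}

The set $\Sigma$ is non-empty, because $R(p)>0$ and $\Omega_0$ is connected. Since $r<0$ on $\Omega_0$, we have $F(u)>0$ and $\chi(r)=1$ on $\Sigma$. So $\Sigma = \partial \Omega \cap \Omega_0$ is an open subset of the hypersurface
\begin{align*}
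\Sigma_F = \{ r=-F(u)\},
\end{align*}
and it lies over the interior of $Q'$. Let $\overline{\Sigma}$ be its closure in $O$. Then $\overline{\Sigma} \subset \Sigma_F \cap (H \cdot E)$.

\begin{proposition}\label{prop:convex}
Let $F \in \Uc$.
\begin{enumerate}
\item For every $g \in G$, the function $R \circ g^{-1}$ has positive definite Hessian at every point of $gH \cdot E$, and $g\Omega$ is a convex domain.
\item There is a domain $W \subset \bigcap_{g \in G} g\Omega$ such that no convex domain $\Omega'$ with $W \subset \Omega' \subset \Omega_0$ is biholomorphic to the ball. In particular, $\Omega$ is not biholomorphic to the ball.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $h \in H$ and write $gh = \alpha \circ T$ as in Definition~\ref{defn:model}. Near $gh \cdot E$ we have
\begin{align*}
R \circ g^{-1} = R \circ (gh)^{-1} = (R \circ T^{-1}) \circ \alpha^{-1}.
\end{align*}
So the first assertion follows from (a$'$).

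By (b$'$) and invariance, the function $t \mapsto R(S_tx)$ has positive derivative at each of its zeros in $(0,1]$, for every $x \in \Omega_0$. It is negative at $t=0$. So if $x \in \Omega$, then $S_t x \in \Omega$ for all $0 \leq t \leq 1$. As $S_0\Omega_0$ is convex and contained in $\Omega$, the set $\Omega$ is connected.

A boundary point of $g\Omega$ lies either in $\partial \Omega_0$ or in $g\Sigma$. In the first case a supporting hyperplane of $\Omega_0$ supports $g\Omega$. In the second case the tangent hyperplane of $g\Sigma$ supports $g\Omega$ locally. By Tietze's theorem~\cite[Theorem 4.10]{V1964}, a connected open set with a local supporting hyperplane at each boundary point is convex. This proves (1).

The set $G_2 \cdot \Nc_2$ is closed in $O_2$ by properness. It misses $\{y=0\}$, because $G_2$ commutes with $S_0$. So there is a ball $B \subset D_2$ disjoint from it. Then
\begin{align*}
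W = D_1 \times B \times D_3 \times \dots \times D_k
\end{align*}
misses $G \cdot E$, and hence lies in every $g\Omega$. If $W \subset \Omega' \subset \Omega_0$, then $\partial \Omega'$ contains $\partial D_1 \times B \times D_3 \times \dots \times D_k$. Now Theorem~\ref{thm:disk} gives (2).
\end{proof}

\section{Choosing the perturbation}\label{sec:generic}

\begin{proposition}\label{prop:generic}
There is $F \in \Uc$ such that every smooth CR diffeomorphism between connected open subsets of $\Sigma$ is the restriction of an element of $H$.
\end{proposition}

\begin{proof}
\noindent\textbf{Step 1:} For generic $F$, every such diffeomorphism preserves the coordinate $u$.

Let $J^\ell$ be the manifold of $\ell$-jets of real functions on $Q$, and let $\mathcal{P}_\ell$ be the space of holomorphic polynomial maps $\Cb^n \to \Cb^n$ of degree at most $\ell$. Their real dimensions are $\nu+d_\ell$ and $e_\ell$, where
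\begin{align*}
d_\ell = \binom{\nu+\ell}{\ell}, \qquad e_\ell = 2n\binom{n+\ell}{\ell}.
\end{align*}
Since $\nu>n$, we can fix $\ell \geq 1$ with $\nu+d_\ell+e_\ell<2d_\ell$.

Represent a jet $\sigma \in J^\ell$ at a point $a$ by a polynomial $P$. Let $\Sigma_\sigma = \{r=-P(u)\}$ and $x_\sigma = (1,a,-P(a))$. Let $M \subset J^\ell \times \mathcal{P}_\ell$ be the open set of pairs $(\sigma,\pi)$ such that $x_\sigma$ and $\pi(x_\sigma)$ lie in our coordinate neighborhood, $d\pi$ is invertible at $x_\sigma$, and $\pi(\Sigma_\sigma)$ is transverse to $\partial/\partial r$ at $\pi(x_\sigma)$. For such a pair write $\pi(x_\sigma)=(h',b,r')$. Near this point $\pi(\Sigma_\sigma)$ is a graph $r=-P'(h,u)$. Let $\Phi(\sigma,\pi) \in J^\ell$ be the $\ell$-jet of $P'(h',\cdot)$ at $b$. The map $\Phi$ is smooth.

Suppose a local CR diffeomorphism of $\Sigma$ sends a point with $u=a$ to a point with $u=b$. After composing with an element of $H$, the first point has $h=1$. There the map agrees to order $\ell$ along $\Sigma$ with some $\pi \in \mathcal{P}_\ell$, and $d\pi$ is invertible. Hence
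\begin{align}\label{eq:jets}
j^\ell F(a) = \sigma \quad \text{ and } \quad j^\ell F(b) = \Phi(\sigma,\pi) \quad \text{ for some } (\sigma,\pi) \in M.
\end{align}

Fix a compact set $M_0 \subset M$ and disjoint closed balls $B_1,B_2$ in the interior of $Q'$. Consider the set of $F \in \Uc$ for which~\eqref{eq:jets} has no solution with $a \in B_1$, $b \in B_2$ and $(\sigma,\pi) \in M_0$. It is open by compactness. To see that it is dense, choose cutoff functions $\chi_1,\chi_2$ with disjoint supports in $Q'$ and with $\chi_i=1$ near $B_i$. Consider the functions
\begin{align*}
F+\chi_1P_1+\chi_2P_2,
\end{align*}
where $P_1,P_2$ are polynomials of degree at most $\ell$. A solution $(\sigma,\pi)$ of~\eqref{eq:jets} for this function determines $(P_1,P_2)$, in a smooth way. So the bad pairs $(P_1,P_2)$ lie in a smooth image of $M$. They form a set of measure zero, because $\dim M<2d_\ell$.

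By Baire's theorem there is $F \in \Uc$ for which~\eqref{eq:jets} has no solution with $a \neq b$ in the interior of $Q'$. Fix this $F$.

\medskip

\noindent\textbf{Step 2:} A local CR diffeomorphism $\psi$ of $\Sigma$ which preserves $u$ comes from $H$.

Since $r=-F(u)$ on $\Sigma$, we have $\psi(x) = h(x)\cdot x$ for a smooth map $h$ into $H$. Let $h^\alpha$ be the components of $h$ in local real coordinates on $H$, and let $\overline{X}$ be a $(0,1)$ vector field tangent to $\Sigma$. Each element of $H$ acts holomorphically, so
\begin{align*}
0 = \overline{X}\psi = \sum_\alpha (\overline{X}h^\alpha)\, \frac{\partial (h\cdot x)}{\partial h^\alpha}.
\end{align*}
By (c), the vectors $\partial(h \cdot x)/\partial h^\alpha$ are linearly independent over $\Cb$. Hence $\overline{X}h^\alpha=0$, and also $Xh^\alpha=0$ because $h^\alpha$ is real. The hypersurface $\Sigma$ is strongly convex, so these vector fields and their brackets span its tangent space. Therefore $h$ is constant.
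\end{proof}

From now on $F$ is the function given by Proposition~\ref{prop:generic}.

\section{Recognizing the rounded corner}\label{sec:recognize}

Since $G$ acts properly, there is a $G$-invariant Riemannian metric on $O$. Denote its norm by $\norm{\cdot}$ and its distance by $d$. We write $d(x,\partial \Omega)$ for the distance from $x$ to $\partial \Omega \cap O$.

\begin{definition}
A sequence $w_j \in \Omega$ is \emph{spherical} if the following holds: whenever, along a subsequence, the pairs $(\Omega,w_j)$ are biholomorphic to pairs which converge in $\Xb_{n,0}$, the limit domain is biholomorphic to the ball.
\end{definition}

By Theorem~\ref{thm:pinchuk} and Lemma~\ref{lem:limits}, if $x_j \to q \in \Sigma$ and $\varphi_j \in \Aut(\Omega)$, then $\varphi_j(x_j)$ is spherical. We now prove a quantitative converse.

\begin{proposition}\label{prop:spherical}
If $w_j$ is spherical, then along a subsequence
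\begin{align*}
d(w_j,\Sigma) \to 0 \quad \text{ and } \quad \abs{R(w_j)} \leq C\, d(w_j,\partial\Omega).
\end{align*}
\end{proposition}

\begin{proof}
We pass to subsequences freely. Choose $g_j \in G$ with $w_j' = g_jw_j \in L$. By Proposition~\ref{prop:convex} the domain $\Omega_j = g_j\Omega$ is convex. Let $\delta_j = \delta_{\Omega_j}(w_j')$, and let $b_j \in \partial \Omega_j$ be a closest point to $w_j'$.

If $\delta_j$ were bounded below, then $(\Omega_j,w_j')$ would converge in $\Xb_{n,0}$ to a pair whose domain lies between $W$ and $\Omega_0$. This contradicts Proposition~\ref{prop:convex}. So $\delta_j \to 0$. Since $L \subset O$ is compact, $\delta_j$ is comparable to $d(w_j,\partial \Omega)$.

By Theorem~\ref{thm:frankel} there are affine maps $A_j(x) = M_j(x-w_j')$ such that $A_j\Omega_j$ converges to a domain $\wh{\Omega} \ni 0$ containing no complex line. This domain is biholomorphic to the ball. The domains $A_j\Omega_j$ contain a fixed ball about $0$, and $\Omega_0$ contains no complex line. So the linear maps $M_j^{-1}$ are bounded. Also $A_j\Omega_j$ contains $\zeta A_jb_j$ for all $\abs{\zeta}<1$, so the points $A_jb_j$ are bounded. Let $\wh{b} \in \partial \wh{\Omega}$ be their limit.

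\medskip

\noindent\textbf{Claim:} There are $q_j \in g_j\Sigma$ with $A_jq_j \to \wh{b}$.

\medskip

Suppose not. Then some ball $V$ about $\wh{b}$ misses $A_jg_j\Sigma$ for all large $j$. Write $\Omega_0 = \Cc_1 \cap \Cc_2$, where $\Cc_1$ is the preimage of $D_1$ and $\Cc_2$ is the preimage of $D_2 \times \dots \times D_k$ under the coordinate projections. Then
\begin{align*}
V \cap \partial (A_j\Omega_j) \subset \partial(A_j\Cc_1) \cup \partial(A_j\Cc_2).
\end{align*}
We can assume that $A_j\Cc_i$ converges to an open convex set $\wh{\Cc}_i \supset \wh{\Omega}$. Each $A_j\Cc_i$ is invariant under translation along some complex line, and so the same is true of $\wh{\Cc}_i$. The set $V \cap \partial\wh{\Omega}$ is covered by the two closed sets $\partial \wh{\Cc}_i$, so one of them contains a non-empty relatively open subset of $\partial \wh{\Omega}$. Near a point of this subset the two boundaries coincide, since both are radial graphs about $0$. Thus $\partial\wh{\Omega}$ contains a complex affine disk. This contradicts Theorem~\ref{thm:disk} and proves the claim.

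\medskip

Since $M_j^{-1}$ is bounded, $\abs{q_j-b_j} \to 0$. Hence $\abs{q_j-w_j'} \to 0$ and $d(w_j,\Sigma) \to 0$.

Choose $h_j \in H$ with $q_j \in g_jh_j \cdot E$. The points $q_j$ stay in a compact subset of $O$, so by properness the elements $g_jh_j$ stay in a compact subset of $G$. By Proposition~\ref{prop:convex}, the functions
\begin{align*}
R_j = R \circ g_j^{-1} = R \circ (g_jh_j)^{-1}
\end{align*}
are therefore convex, with uniformly bounded gradient, on a ball of fixed radius about $q_j$. Let $\lambda_j$ be the differential of $R_j$ at $q_j$ and put $\mu_j = \lambda_j(q_j-w_j')$. By convexity,
\begin{align*}
0 > R(w_j) = R_j(w_j') \geq -\mu_j.
\end{align*}

The hyperplane $q_j+\ker \lambda_j$ supports $\Omega_j$. So the real linear functional $\mu_j^{-1}\lambda_j \circ M_j^{-1}$ is less than $1$ on $A_j\Omega_j$, and hence has bounded norm. It equals $1$ at $A_jq_j$, so its value at $A_jb_j$ tends to $1$. For large $j$ this gives
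\begin{align*}
\abs{R(w_j)} \leq \mu_j \leq 2\lambda_j(b_j-w_j') \leq C\delta_j,
\end{align*}
which completes the proof.
\end{proof}

\begin{proposition}\label{prop:extend}
Let $\varphi \in \Aut(\Omega)$ and $q \in \Sigma$. Then $\varphi$ extends continuously to a neighborhood of $q$ in $\Sigma$, and the extension maps this neighborhood into $\overline{\Sigma}$.
\end{proposition}

\begin{proof}
Fix $x_0 \in \Omega$. Choose $\epsilon>0$ so small that the closed $2\epsilon$-neighborhood of $\overline{\Sigma}$ in the metric $d$ is the $H$-orbit of a compact subset of $O'$ on which $R$ has positive definite Hessian. After decreasing $\epsilon$, we claim that every $w \in \Omega$ with $d(w,\Sigma)<\epsilon$ satisfies
\begin{align}
k_\Omega(w;v) &\geq c\norm{v}\abs{R(w)}^{-1/2}, \label{eq:metric}\\
K_\Omega(w,H\cdot x_0) &\leq C+C\log\frac{1}{d(w,\partial \Omega)}. \label{eq:orbit_upper}
\end{align}
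Both statements are $H$-invariant, so we can assume that $w$ lies in the compact set. There the strong convexity of $R$ gives $\delta_\Omega(w;v) \leq C\abs{R(w)}^{1/2}$. So~\eqref{eq:metric} follows from~\eqref{eq:graham}, and~\eqref{eq:orbit_upper} follows from~\eqref{eq:upper}.

Proposition~\ref{prop:spherical} applies to $\varphi(x_j)$ for every sequence $x_j \to q$. Hence there is a neighborhood $U$ of $q$ such that
\begin{align}\label{eq:near}
d(\varphi(x),\Sigma)<\epsilon \quad \text{ and } \quad \abs{R(\varphi(x))} \leq C\,d(\varphi(x),\partial\Omega) \quad \text{ for all } x \in U \cap \Omega.
\end{align}

The orbit $\Aut(\Omega)\cdot x_0$ does not accumulate at $q$. Otherwise the constant sequence $x_0$ would be spherical, and $\Omega$ would be biholomorphic to the ball. For $x \in \Omega$ near $q$, let $T$ be the tangent hyperplane of $\Sigma$ at the boundary point closest to $x$. Since $\Omega$ is convex, and strongly convex near $q$, the distance from $T$ to $\Aut(\Omega) \cdot x_0$ is bounded below. So after shrinking $U$, estimate~\eqref{eq:lower} gives
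\begin{align*}
K_\Omega(\varphi(x),H \cdot x_0) \geq K_\Omega(x,\Aut(\Omega)\cdot x_0) \geq \frac{1}{2}\log \frac{1}{\delta_\Omega(x)} - C
\end{align*}
for $x \in U \cap \Omega$. Together with~\eqref{eq:orbit_upper} and~\eqref{eq:near}, this yields $\beta \in (0,1)$ with
\begin{align*}
\abs{R(\varphi(x))} \leq C\delta_\Omega(x)^{2\beta}.
\end{align*}
Then~\eqref{eq:metric} and~\eqref{eq:graham} imply that
\begin{align*}
\norm{d\varphi_x(v)} \leq C\delta_\Omega(x)^{\beta}\,k_\Omega(x;v) \leq C\delta_\Omega(x)^{\beta-1}\abs{v}.
\end{align*}

The boundary of $\Omega$ is smooth near $q$. So integrating along normals and along parallel hypersurfaces, as in the Hardy--Littlewood lemma, shows that $\varphi$ is $\beta$-H\"older near $q$ as a map into $(O,d)$. Its values there lie in the closed $\epsilon$-neighborhood of $\overline{\Sigma}$, which is complete by the choice of $\epsilon$. Hence $\varphi$ extends continuously. Finally, Proposition~\ref{prop:spherical}, applied at each point of $\Sigma$ near $q$, shows that the boundary values lie in $\overline{\Sigma}$.
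\end{proof}

\section{The proofs of the main theorems}\label{sec:proofs}

We use the following regularity theorem.

\begin{theorem}[Pinchuk and Tsyganov~\cite{PT1990}]\label{thm:PT}
A non-constant continuous CR map between connected $C^\infty$ strongly pseudoconvex hypersurfaces in $\Cb^n$ is a $C^\infty$ local diffeomorphism.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The domain $\Omega$ is convex by Proposition~\ref{prop:convex}, and it is $H$-invariant by construction. The homomorphism $H \to \Aut(\Omega)$ is continuous. It is injective because $H$ acts freely near $p$.

Let $\varphi \in \Aut(\Omega)$. By Proposition~\ref{prop:extend}, $\varphi$ extends to a continuous CR map from a connected open set $U \subset \Sigma$ into $\overline{\Sigma} \subset \Sigma_F$. It is not constant, by boundary uniqueness. The hypersurface $\Sigma_F$ is strongly pseudoconvex near $\overline{\Sigma}$, so by Theorem~\ref{thm:PT} the extension is a smooth local diffeomorphism into $\Sigma_F$. Its image is an open subset of $\Sigma_F$ contained in $\overline{\Sigma}$, and therefore meets $\Sigma$. After shrinking $U$, the map $\varphi$ is a CR diffeomorphism from $U$ onto an open subset of $\Sigma$.

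By Proposition~\ref{prop:generic}, $\varphi$ agrees on $U$ with some $h \in H$. By boundary uniqueness $\varphi=h$ on $\Omega$. So $H \to \Aut(\Omega)$ is a continuous bijective homomorphism of Lie groups, and hence an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
For each $i$ take $m_i+1$ copies of the model in Proposition~\ref{prop:bounded_model} for $\Isom(\Hb^{m_i})$, and let $H$ act diagonally on these copies. The real points of the unit ball form the Klein model of $\Hb^{m_i}$, on which $\Isom(\Hb^{m_i})$ acts transitively. So we can move the $m_i+1$ base points along their orbits until their $z$-coordinates do not lie in a common hyperplane. An isometry fixing these points is trivial, so the stabilizer of $p$ in $H$ is trivial. There are at least two factors, and
\begin{align*}
n = \sum_i (m_i+1)^2 > \sum_i \frac{m_i(m_i+1)}{2} + 1 \geq \dim H+1.
\end{align*}
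So Theorem~\ref{thm:general} applies. The resulting domain lies in a product of bounded domains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Replacing $N$ by $N+1$ and $h \in H$ by $h \oplus 1$, we can assume that $-I \notin H$. Take $k$ copies of the model in Proposition~\ref{prop:linear_model}, with $H$ acting diagonally. For $k$ large we have $n>\dim H+1$, and we can move the base points along their orbits so that their $Z$-coordinates span the real symmetric matrices. A matrix $g$ with $gAg^t=A$ for all symmetric $A$ equals $\pm I$. So the stabilizer of $p$ in $H$ is trivial, and Theorem~\ref{thm:general} applies.
\end{proof}

\end{document}
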